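\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Invariance of Pontrjagin classes for split towers]
{Invariance of Pontrjagin classes for towers of\\ flag manifolds and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A split tower is an iterated fiber bundle whose structure groups are tori and whose
fibers are full flag manifolds of arbitrary Lie types or complex projective spaces.
We show that the Pontrjagin classes of split towers are invariant under all
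isomorphisms of integral cohomology rings. More precisely, the ring determines the
fiber and the Pontrjagin class of every stage, up to the order of the stages, and this
remains true over any closed base manifold. The case where all fibers are $\C P^1$
and the base is a point is a theorem of Choi, Masuda and Murai.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a closed manifold usually says little about its Pontrjagin
classes. When it does determine them, one comes close to a smooth classification:
by Sullivan \cite[Theorem 12.5]{Su}, the integral cohomology ring and the rational
Pontrjagin classes determine a closed simply connected K\"ahler manifold of complex
dimension at least three up to finitely many diffeomorphism types.

Masuda and Suh \cite{MS} asked whether isomorphisms between the cohomology rings of
toric manifolds preserve Pontrjagin classes. Choi, Masuda and Murai \cite{CMM} proved
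this for Bott manifolds; see also \cite{Ch}, which treats torus manifolds having the
cohomology of a Bott manifold or of a product of projective spaces. Choi, Hwang and
Jang \cite{CHJ} later showed that for Bott manifolds every such isomorphism comes from
a diffeomorphism, as it does for two-stage generalized Bott manifolds \cite{CP}.
Toric manifolds in general are not determined by their cohomology rings even up to
homotopy \cite{FGIL}. In this paper we extend the theorem of \cite{CMM} to a family
of manifolds most of which are not toric.

Let $X$ be a closed connected smooth manifold. A \emph{split tower} over $X$ is a
sequence of fiber bundles
\begin{equation}\label{eq:tower}
B_m\stackrel{\pi_m}\longrightarrow B_{m-1}\longrightarrow\cdots\longrightarrow
B_1\stackrel{\pi_1}\longrightarrow B_0=X
\end{equation}
in which each stage has one of the following forms.
\begin{enumerate}
\item[(F)] $B_j=E_j\times_{T_j}(K_j/T_j)$, where $K_j$ is a compact connected simple
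Lie group with trivial center, $T_j$ is a maximal torus, and $E_j$ is a principal
$T_j$-bundle over $B_{j-1}$.
\item[(P)] $B_j$ is the projectivization of a sum of $d_j+1$ complex line bundles over
$B_{j-1}$, where $d_j\ge2$.
\end{enumerate}
We speak of \emph{flag stages} and \emph{projective stages}. The \emph{type} of a
stage is the isomorphism class of the root system of $K_j$ in case (F) and the number
$d_j$ in case (P).

Take $X$ to be a point. Since $\C P^1=SO(3)/SO(2)$, Bott manifolds are the total
spaces of split towers whose stages all have type $A_1$. The flag manifold of any
compact connected group is the product of those of the simple factors of its adjoint
group. Hence the family also contains the flag Bott manifolds of \cite{KLSS}, the flag
Bott manifolds of general Lie type \cite{KKLS} with full flag fibers, and, up to
diffeomorphism, the flag Bott--Samelson varieties \cite{FLS}. It contains the
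generalized Bott manifolds \cite{CMS} as well, and the different kinds of fibers may
be mixed in any order. Our first result reads as follows.

\begin{theo}\label{theo:main}
Let $M$ and $M'$ be the total spaces of two split towers over a point. Then
$\psi(p(M))=p(M')$ for every graded ring isomorphism
$\psi\colon H^*(M;\Z)\to H^*(M';\Z)$.
\end{theo}

These manifolds are simply connected and projective, and in complex dimension at most
two they have finitely many diffeomorphism types. So Sullivan's theorem gives a
finiteness statement.

\begin{coro}
The total spaces of split towers over a point which have a given integral cohomology
ring fall into finitely many diffeomorphism types.
\end{coro}

Our second result sharpens the first. It allows any base, uses integrality only in
degree two, and applies to each stage separately. Let $\tau_j$ be the tangent bundle
along the fibers of $\pi_j$, pulled back to $B_m$.

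\begin{theo}\label{theo:stage}
Let $B_m$ and $B'_{m'}$ be the total spaces of two split towers over $X$, and let
$\psi\colon H^*(B_m;\Q)\to H^*(B'_{m'};\Q)$ be an isomorphism of graded
$H^*(X;\Q)$-algebras which maps the integral classes of degree two onto the integral
classes of degree two. Then $m=m'$, and there is a permutation $\sigma$ such that, for
every $j$, the stages $\pi_j$ and $\pi'_{\sigma(j)}$ have the same type and
\[
\psi(p(\tau_j))=p(\tau'_{\sigma(j)}).
\]
\end{theo}

For Bott manifolds this stagewise form is implicit in \cite[Section 5]{CMM} and is
also considered in \cite{Ch}. The cohomology automorphisms of a single flag manifold
$K/T$ were determined by Papadima \cite{Pa}.

The proof in \cite{CMM} attaches a line in $H^2$ to each stage and shows that ring
isomorphisms permute these lines. The lines have natural analogues $Y_j$ here, but
the $Y_j$ need not be permuted. For example, the pairs of full flags in $\C^3$ with
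the same line form a split $\C P^1$-bundle over the flag manifold, and the involution
exchanging the two flags moves the plane $Y_1$ to a different plane. We prove a
cancellation theorem instead: the last stage of one tower can be removed from the
cohomology of the other. A flag stage is located through the action of its Weyl group
and a section of least height. A projective stage is located through a multiple linear
factor of the volume polynomial.

Here is the plan of the paper. Section~\ref{sect:2} describes the cohomology of a
split tower, and Section~\ref{sect:3} characterizes the subspaces $Y_j$. Flag stages
are located in Section~\ref{sect:4} and projective stages in Section~\ref{sect:5}.
The two theorems are proved in Section~\ref{sect:6}. In Section~\ref{sect:7} we show
that one non-split stage can destroy the invariance, and we say what is left open.

\section{Cohomology rings of split towers}\label{sect:2}

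We first fix notation for root systems; see \cite{Bou} for the standard facts used
below. Let $\Phi$ be a reduced irreducible root system spanning a rational vector space
$Y$. We write $W$, $Q$, $P$ for its Weyl group, root lattice and weight lattice,
$S(Y)$ for the symmetric algebra, and $J\subset S(Y)$ for the ideal generated by the
$W$-invariants of positive degree. The algebra $S(Y)$ is free of rank $|W|$ over
$S(Y)^W$. The space $S^2(Y)^W$ is spanned by an element $q$ which is positive definite
as a quadratic form on $Y^*$. For a root system $\Phi_j$ all these symbols get the
subscript $j$. We put $B_1=C_1=A_1$ as root systems.

\begin{lemm}\label{lemm:root}
\begin{enumerate}
\item The ideal $J$ determines $W$, and the pair $(J,P)$ determines $\Phi$.
\item The roots which are not orthogonal to a given nonzero vector span $Y$.
\item A root is primitive in $P$ unless it is a long root of $C_r$, $r\ge1$, in which
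case it is twice a primitive element.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $N$ be the number of positive roots. The top part of $S(Y)/J$ is the image of
$S^N(Y)$ and is the sign representation. So $\lambda\mapsto\lambda^N \bmod J$ is a
nonzero anti-invariant polynomial of degree $N$ on $Y$, hence a multiple of
$\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. Thus $J$ determines the lines
$\Q\alpha^\vee$. It also determines $\Q q$, and therefore $W$. Finally, every coroot is
primitive in $\operatorname{Hom}(P,\Z)$.

(2) Their span is nonzero and is stable under every reflection $s_\alpha$.

(3) We may assume that the root $\alpha$ is simple. As
$\langle\alpha,\alpha^\vee\rangle=2$, it is at most twice a primitive element, and this
happens exactly when $\langle\alpha,\beta^\vee\rangle$ is even for all simple roots
$\beta$. The assertion now follows from the list of Dynkin diagrams.
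\end{proof}

Let $H$ be a finite-dimensional graded commutative $\Q$-algebra with $H^0=\Q$, let
$V=H^2$, and let $\Lambda$ be a lattice in $V$. The positive degree part of a graded
algebra $R$ is denoted by $R^+$. A linear map and its extension to symmetric algebras
are denoted by the same letter. For $f,g\in S(V)$, the phrase ``$f=g$ in $H$'' refers
to their images in $H$.

\begin{defi}
A \emph{tower structure} on $(H,\Lambda)$ over $H_0$ is a chain of graded subalgebras
$H_0\subset\dots\subset H_m=H$ with the following data. Put $V_j=V\cap H_j$ and
$\Lambda_j=\Lambda\cap H_j$. For each $j\ge1$ we are given a decomposition
$V_j=V_{j-1}\oplus Y_j$ and one of the following.
\begin{enumerate}
\item[(F)] A reduced irreducible root system $\Phi_j\subset\Lambda$ spanning $Y_j$ and
a linear map $\xi_j\colon Y_j\to V_{j-1}$ such that
\[
H_j=\big(H_{j-1}\otimes S(Y_j)\big)\big/\big(f-\xi_j(f)\mid f\in S(Y_j)^{W_j}\big).
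\]
We put $\Gamma_j=(1-\xi_j)P_j$ and $p_j=\prod_{\alpha\in\Phi_j,\ \alpha>0}(1+\alpha^2)$.
\item[(P)] A basis $y_j$ of the one-dimensional space $Y_j$ and elements
$a_{j,0},\dots,a_{j,d_j}$ of $V_{j-1}$ with sum zero, $d_j\ge2$, such that the
elements $x_{j,i}=y_j-a_{j,i}$ lie in $\Lambda$ and
\[
H_j=H_{j-1}[y_j]/(x_{j,0}\cdots x_{j,d_j}).
\]
We put $\Gamma_j=\Z x_{j,0}$ and $p_j=\prod_i(1+x_{j,i}^2)$.
\end{enumerate}
In both cases we require $\Lambda_j=\Lambda_{j-1}\oplus\Gamma_j$. We call $p_j$ the
Pontrjagin class of the $j$-th stage, and define its type as in the Introduction.
\end{defi}

The algebra $H_j$ is free over $H_{j-1}$ of rank $n_j=|W_j|$ or $n_j=d_j+1$. There is a
homomorphism of $H_{j-1}$-algebras
\begin{equation}\label{eq:retr}
r_j\colon H_j\to H_{j-1}\qquad\text{with}\quad r_j(\Lambda_j)=\Lambda_{j-1},
\end{equation}
given by $\xi_j$ on $Y_j$ in case (F) and by $r_j(x_{j,0})=0$ in case (P). For a flag
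stage, note that $J_j$ is the kernel of $S(Y_j)\to H_j/(H_{j-1}^+)$ and that $P_j$ is
the projection of $\Lambda_j$ to $Y_j$ along $V_{j-1}$.

\begin{lemm}\label{lemm:geom}
For a split tower \eqref{eq:tower}, let $H_j=H^*(B_j;\Q)$ and let $\Lambda$ be the
image of $H^2(B_m;\Z)$. Then the $H_j$ form a tower structure with the same types as
\eqref{eq:tower}, and $p_j=p(\tau_j)$.
\end{lemm}

\begin{proof}
Every $\pi_j$ has a section, so $\Lambda_j$ is the image of $H^2(B_j;\Z)$. For a
projective stage $P(\bigoplus L_i)$ with tautological bundle $\gamma$, take
$x_{j,i}=c_1(\gamma)-c_1(L_i)$ and let $y_j$ be their mean. The assertions are then
the Borel--Hirzebruch formulas \cite{BH}.

For a flag stage, $E_j\times_{T_j}K_j\to B_j$ is a principal $T_j$-bundle. The first
Chern classes of its associated line bundles embed the root lattice in $\Lambda_j$.
Let $Y_j$ be their span and let $\xi_j$ be the pullback by the section given by the
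base point of $K_j/T_j$. The presentation of $H_j$ follows from the Leray--Hirsch
theorem (see \cite[Section 2]{KKLS}). The bundle $\tau_j$ is the sum of the line
bundles of the positive roots \cite{BH}, which gives $p_j$. Finally,
$H^2(K_j/T_j;\Z)=P_j$. The line bundle on $K_j/T_j$ with class $\lambda\in P_j$ has a
$T_j$-action which is trivial over the base point, and it induces a line bundle on
$B_j$ with class $\lambda-\xi_j(\lambda)$. Hence
$\Lambda_j=\Lambda_{j-1}\oplus\Gamma_j$.
\end{proof}

\section{The subspaces $Y_j$}\label{sect:3}

For a Bott manifold, $Y_j$ is spanned by the element $y_j$ of \cite[Section 3]{CMM}.
We show here that $Y_j$ depends only on the pair $H_{j-1}\subset H_j$.

Let $I$ be the kernel of $S^2(V)\to H^4$. We view elements of $S^2(V)$ as quadratic
forms on $V^*$. For $u\in V^*$, let $\partial_u$ be the derivation of $S(V)$ extending
$u$. Thus $\partial_uf\in V$ and $u(\partial_uf)=2f(u)$ for $f\in S^2(V)$. We shall
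often use that, for $Y$ and $q$ as in Section~\ref{sect:2} and a linear map
$\zeta\colon Y\to V$,
\begin{equation}\label{eq:pos}
\partial_u\zeta(q)\in\zeta(Y),\qquad\text{and}\qquad
\zeta(q)(u)>0\ \text{ unless $u$ vanishes on $\zeta(Y)$}.
\end{equation}

\begin{lemm}\label{lemm:quad}
Let $j\ge1$ and let $f\in I\cap S^2(V_j)$ with $f\notin S^2(V_{j-1})$. Then the $j$-th
stage is a flag stage, $f\in aq_j+S^2(V_{j-1})$ with $a\ne0$, and
\[
Y_j=\{\partial_uf\mid u\in V^*,\ u(V_{j-1})=0\}.
\]
\end{lemm}

\begin{proof}
The degree four part of $H_{j-1}\otimes S(Y_j)$ is
$H^4_{j-1}\oplus(V_{j-1}\otimes Y_j)\oplus S^2(Y_j)$. In this degree a projective stage
imposes no relation, and a flag stage imposes only $q_j-\xi_j(q_j)$. This gives the
first two assertions. The last follows since $q_j$ is nondegenerate.
\end{proof}

\begin{lemm}\label{lemm:proj}
Let the $j$-th stage be projective and put $d=d_j$. Suppose that
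$z\in V_j\setminus V_{j-1}$ satisfies $\prod_{i=0}^d(z-b_i)=0$ in $H$, where
$b_i\in V_{j-1}$ and $\sum b_i=0$. Then $z=cy_j$ with $c\in\Q$. If $c=\pm1$, then
$p_j=\prod_i(1+(z-b_i)^2)$.
\end{lemm}

\begin{proof}
Write $z=cy_j+b$ with $b\in V_{j-1}$. The only monic polynomial of degree $d+1$ over
$H_{j-1}$ which annihilates $y_j$ is $g(t)=\prod_i(t-a_{j,i})$. So
$\prod_i(ct+b-b_i)=c^{d+1}g(t)$, and the coefficient of $t^d$ gives $b=0$. If $c=\pm1$,
both sides of the last assertion equal $g(y_j+\sqrt{-1})\,g(y_j-\sqrt{-1})$.
\end{proof}

\begin{coro}\label{coro:aut}
Let $w$ be a graded automorphism of $H$ of finite order which preserves $V_{j-1}$ and
$V_j$. Then $w(Y_j)=Y_j$. If the $j$-th stage is projective, then $w(p_j)=p_j$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{lemm:quad} to $q_j-\xi_j(q_j)$ and its image under $w$, or apply
Lemma~\ref{lemm:proj} to $z=w(y_j)$.
\end{proof}

In Sections~\ref{sect:4} and \ref{sect:5} we fix a tower structure $(H_j)$ and a graded
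subalgebra $A\supset H_0$ such that $A\subset H$ is a tower structure of height one on
$(H,\Lambda)$. Its data are written without subscripts, and we put $V_A=V\cap A$, so
$V=V_A\oplus Y$. The lemmas above apply to $A\subset H$ too. Being a retract of $H$,
the algebra $A$ is generated by $H_0$ and $V_A$. We denote by $k$ the least index with
$V_k\not\subset A$. Thus $k\ge1$ and $H_{k-1}\subset A$.

\begin{defi}
An index $\ell$ \emph{matches} $A$ if
\begin{enumerate}
\item[(a)] the $\ell$-th stage has the same type and Pontrjagin class as $A\subset H$;
\item[(b)] $p_j\in A$ for all $j\ne\ell$;
\item[(c)] there is a homomorphism $\rho\colon H\to A$ of graded $A$-algebras with
$\rho(\Lambda)\subset\Lambda$ and $\rho(\Lambda_\ell)=\rho(\Lambda_{\ell-1})$.
\end{enumerate}
\end{defi}

Our aim is to show that a matching index always exists. It need not be $k$.

\section{Locating a flag stage}\label{sect:4}

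In this section $A\subset H$ is a flag stage, so that $H=A\otimes_{S(Y)^W}S(Y)$. The
group $W$ acts on $H$, with $H^W=A$ and $(w-1)V\subset Y$ for $w\in W$. For a
reflection $s=s_\alpha$ we have $S(Y)=S(Y)^s\oplus\alpha S(Y)^s$, so multiplication by
$\alpha$ is injective on $H^s$.

\begin{lemm}\label{lemm:inside}
We have $Y\subset Y_k$.
\end{lemm}

\begin{proof}
Suppose that the $k$-th stage is a flag stage, and put $f=q_k-\xi_k(q_k)\in I$. If $u$
vanishes on $V_A$, then $\partial_uf=\partial_uq_k\in Y_k$. This is nonzero for some
such $u$, because $Y_k\not\subset V_A$. So $f\notin S^2(V_A)$, and
Lemma~\ref{lemm:quad} for $A\subset H$ gives $Y\subset Y_k$.

Suppose next that the $k$-th stage is projective. Put $y=y_k$, $d=d_k$ and
\[
g(t)=\prod_i(t-a_{k,i})\in A[t],\qquad h(t,t')=\frac{g(t)-g(t')}{t-t'}.
\]
Let $\alpha\in\Phi$ be such that $z=s_\alpha(y)$ differs from $y$. By
Lemma~\ref{lemm:root}(2) these roots span $Y$, so it is enough to show that
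$z\in\Q y$. Since $g(z)=0$ and $z\notin A$, this follows from Lemma~\ref{lemm:proj}
once we know that $z\in V_k$.

The element $h(y,z)$ is $s_\alpha$-invariant and is annihilated by $y-z$, which is a
nonzero multiple of $\alpha$. Hence $h(y,z)=0$. Assume that
$z\in V_l\setminus V_{l-1}$ with $l>k$. The maps \eqref{eq:retr} give a homomorphism
\[
\theta\colon H_{l-1}\to H_k\to H_k/(H_{k-1}^+)=\Q[y]/(y^{d+1}).
\]
We extend it to a homomorphism
\[
H_l\to\Q[y,e]/\big(y^{d+1},\,e(e-cy)\big),\qquad z\mapsto ay+be,
\]
with $a,b,c\in\Q$ and $b\ne0$, as follows. If the $l$-th stage is projective, define $c$
by $cy=\theta(x_{l,0}-x_{l,1})$ and send $x_{l,0}$ to $e$. If it is a flag stage, choose
$\beta\in\Phi_l$ not orthogonal to the $Y_l$-component of $z$, define $c$ by
$cy=\theta\xi_l(\beta)$, and send $\lambda\in Y_l$ to
$\theta\xi_l(\lambda)-\langle\lambda,\beta^\vee\rangle e$. The relations are respected:
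the substitution $\lambda\mapsto\lambda-\langle\lambda,\beta^\vee\rangle e$ fixes a
$W_l$-invariant when $e=0$ and when $e=\beta$, so it changes the invariant by a
multiple of $e(e-\beta)$ in $S(Y_l)[e]$.

The image of $h(y,z)$ is $\sum_{i=0}^dy^{d-i}(ay+be)^i$. This polynomial has degree $d$
and vanishes in the quotient, so it is divisible by $e(e-cy)$. Putting $y=1$, we find
that $1+t+\dots+t^d$ has at least two rational roots, counted with multiplicity. This
is false, and therefore $z\in V_k$.
\end{proof}

\begin{coro}\label{coro:others}
We have $Y_j\subset A$ for $j\ne k$, and $p_j\in A$ for all $j$.
\end{coro}

\begin{proof}
The group $W$ fixes $V_j$ for $j<k$, and it preserves $V_j$ for $j\ge k$ because
$Y\subset V_k$. By Corollary~\ref{coro:aut} it preserves every $Y_j$. For $j\ne k$ we
get $(w-1)Y_j\subset Y_j\cap Y_k=0$, so $Y_j\subset H^W=A$. For a projective stage,
$p_j\in H^W$ by Corollary~\ref{coro:aut}. For a flag stage, $p_j$ is a polynomial in
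$Y_j$, which settles $j\neq k$, and it lies in $H_{j-1}$, which settles $j=k$.
\end{proof}

Call a linear map $\zeta\colon Y\to V$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\zeta(f)=f\ \text{ in $H$ for all }f\in S(Y)^W
\end{equation}
and $(1-\zeta)P\subset\Lambda$. The map $\xi$ is admissible. Admissible maps with values
in $A$ play the role of sections of the bundle corresponding to $A\subset H$.

\begin{lemm}\label{lemm:low}
Suppose that a linear map $\zeta\colon Y\to A\cap V_k$ satisfies \eqref{eq:adm}. Then
the $k$-th stage is a flag stage with $Y_k=Y$, $J_k=J$ and $P_k\subset P$, and
$\zeta(Y)\subset V_{k-1}$.
\end{lemm}

\begin{proof}
The form $f=q-\zeta(q)$ lies in $I\cap S^2(V_k)$. It is positive at every nonzero $u$
vanishing on $V_A$, and such $u$ vanish on $V_{k-1}$. By Lemma~\ref{lemm:quad} the
$k$-th stage is a flag stage and $f\in aq_k+S^2(V_{k-1})$ with $a>0$. If $u$ vanishes on
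$V_{k-1}+Y$, then $aq_k(u)=-\zeta(q)(u)\le0$, so $u$ vanishes on $Y_k$. Hence $Y_k=Y$
and $A\cap V_k=V_{k-1}$.

By \eqref{eq:adm}, the $W$-invariants of positive degree vanish in $H_k/(H_{k-1}^+)$,
so $J\subset J_k$. The inclusion $H_{k-1}\subset A$ gives $J_k\subset J$. Projecting
$\Lambda_k\subset\Lambda$ to $Y$ gives $P_k\subset P$.
\end{proof}

The next lemma is the main step. Lowering the height of a section, and composing two
integral maps which go in opposite directions, are ideas taken from the rank one case
in \cite[Sections 4 and 5]{CMM}.

\begin{lemm}\label{lemm:key}
There is an admissible map $\zeta\colon Y\to V_A$ such that either
\begin{enumerate}
\item[(i)] the $k$-th stage is a flag stage, $\Phi_k=\Phi$ and
$\zeta(Y)\subset V_{k-1}$; or
\item[(ii)] for some $l>k$, the $l$-th stage is a flag stage and $\zeta$ is an
isomorphism of root systems from $\Phi$ onto $\Phi_l$.
\end{enumerate}
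\end{lemm}

\begin{proof}
Let $l$ be the least index for which there is an admissible map
$\zeta\colon Y\to A\cap V_l$. If $l\le k$, then Lemma~\ref{lemm:low} applies, and
$(1-\zeta)P\subset\Lambda_k$ gives $P\subset P_k$. So (i) holds by
Lemma~\ref{lemm:root}(1). From now on let $l>k$, so that $Y\subset V_{l-1}$.

\smallskip
\emph{Step 1. The $l$-th stage is a flag stage, $\zeta$ maps $Y$ isomorphically onto
$Y_l$, and $\xi_l$ maps $Y_l$ isomorphically onto $Y$.}
Put $f=\zeta(q)-q\in I\cap S^2(V_l)$. If $u$ vanishes on $V_{l-1}$, then
$\partial_uf=\partial_u\zeta(q)$. By \eqref{eq:pos} this lies in $\zeta(Y)$ and is
nonzero for some such $u$. Lemma~\ref{lemm:quad} shows that the $l$-th stage is a flag
stage and that $Y_l\subset\zeta(Y)$.

The map $\eta=r_l\circ\zeta$ is admissible, since $r_l$ fixes $Y$ and maps $\Lambda_l$
into $\Lambda$. By the choice of $l$, we have $\eta(Y)\not\subset V_A$. As
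$\eta(q)-q\in I$, Lemma~\ref{lemm:quad} for $A\subset H$ gives
$\eta(q)\in cq+S^2(V_A)$ for some $c\in\Q$. Evaluating at a functional which vanishes on
$V_A$ but not on $\eta(Y)$, we get $c>0$. Hence
\[
Y=\{\partial_u\eta(q)\mid u(V_A)=0\}\subset\eta(Y).
\]
So $\eta$ is an automorphism of $Y$, and $\eta(q)=cq$. In particular $\zeta$ is
injective. An element of $\zeta(Y)\cap V_{l-1}$ is fixed by $r_l$, so it lies in
$\eta(Y)\cap A=0$. Therefore $\zeta(Y)=Y_l$ and $\eta=\xi_l\circ\zeta$.

\smallskip
\emph{Step 2. The case $c=1$.}
By \eqref{eq:adm} and $Y\subset H_{l-1}$ we have $\zeta(J)\subset J_l$. By the relations
of the $l$-th stage and $Y_l\subset A$ we have $\xi_l(J_l)\subset J$. These ideals have
finite codimension, so both inclusions are equalities. By Lemma~\ref{lemm:root}(1),
$\zeta$ conjugates $W$ to $W_l$ and $\xi_l$ conjugates $W_l$ to $W$. Projecting
$(1-\zeta)P\subset\Lambda_l$ to $Y_l$, and $(1-\xi_l)P_l\subset\Lambda$ to $Y$, we get
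\[
\zeta(P)\subset P_l,\qquad\xi_l(P_l)\subset P.
\]
If $c=1$, then $\det\eta=\pm1$. Hence $\zeta(P)=P_l$, and (ii) holds by
Lemma~\ref{lemm:root}(1).

\smallskip
\emph{Step 3. The case $c\ne1$.}
The map $\eta$ normalizes $W$, and its eigenvalues on $S^n(Y)^W$ have absolute value
$c^{n/2}$. So $\eta-1$ is invertible on $S^n(Y)^W$ for $n>0$. Since $\eta$ is admissible,
all $W$-invariants of positive degree vanish in $H$. By \eqref{eq:adm} for $\zeta$, so do
all $W_l$-invariants of positive degree.

Now Lemma~\ref{lemm:low} applies to the zero map and gives $Y_k=Y$, $W_k=W$ and
$P_k\subset P$. If $P_k=P$, then $\xi_k$ is admissible, against the choice of $l$. Thus
\[
Q\subset\Lambda\cap Y\subset P_k\subsetneq P.
\]
The coroots of $\Phi$ are integral on $P_k$, so they are integer multiples of coroots of
$\Phi_k$. In other words, $\Phi_k=\{t_\alpha\alpha\mid\alpha\in\Phi\}$ with positive
integers $t_\alpha$, which are constant on $W$-orbits and are not all $1$. As
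$\Phi\subset P_k$, Lemma~\ref{lemm:root}(3) shows that $\Phi_k$ has type $C_r$ and that,
in the standard coordinates,
\[
\Phi=\{\pm e_i,\ \pm e_i\pm e_j\},\qquad Q=\Lambda\cap Y=P_k=\Z^r,\qquad
P\setminus Q=(\tfrac12,\dots,\tfrac12)+\Z^r.
\]
So $\Phi$ has type $B_r$. Since $W_l$ is conjugate to $W$, the type of $\Phi_l$ is $B_r$
or $C_r$, and $Q_l\subset\Lambda$ has index two in $P_l$. For $\lambda\in P\setminus Q$ we
have $\lambda\notin\Lambda$ and $\zeta(\lambda)\equiv\lambda\pmod\Lambda$, so
$\zeta(\lambda)\in P_l\setminus Q_l$. Consequently
\begin{equation}\label{eq:coset}
\text{$P\setminus Q$ and $P_l\setminus Q_l$ lie in the same nonzero coset of $\Lambda$.}
\end{equation}

Suppose that $\Phi_l$ has type $C_r$ with $r\ge3$, and let $\mu\in P_l\setminus Q_l$ be
half of a long root. Since $\xi_l(\mu)\equiv\mu\pmod\Lambda$, the vector $\xi_l(\mu)$
lies in $P\setminus Q$ and has $r$ nonzero coordinates. But it is proportional to a root
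of $\Phi$, because $\xi_l$ conjugates $W_l$ to $W$. This is a contradiction. As $B_r$ and
$C_r$ are isomorphic for $r\le2$, there is in all cases an isomorphism of root systems
$\zeta'\colon\Phi\to\Phi_l$. It satisfies \eqref{eq:adm}, both sides being zero in
positive degrees, and $(1-\zeta')P\subset\Lambda$ by \eqref{eq:coset}. So $\zeta'$ is
admissible and satisfies (ii).
\end{proof}

\begin{prop}\label{prop:flag}
If $A\subset H$ is a flag stage, then some index matches $A$.
\end{prop}

\begin{proof}
Take $\zeta$ as in Lemma~\ref{lemm:key}, and put $\ell=k$ in case (i) and $\ell=l$ in
case (ii). Condition (a) is clear in case (i) and follows from \eqref{eq:adm} in case
(ii). Condition (b) is Corollary~\ref{coro:others}. By \eqref{eq:adm}, $\zeta$ extends to
a homomorphism $\rho\colon H\to A$ of $A$-algebras. It maps $(1-\xi)P$ onto
$(\zeta-\xi)P\subset\Lambda$, so $\rho(\Lambda)\subset\Lambda$. In both cases
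$(1-\zeta)P$ lies in $\Lambda_\ell$ and projects onto $P_\ell$. Hence
$\Lambda_\ell=\Lambda_{\ell-1}+(1-\zeta)P$. Since $\rho$ vanishes on $(1-\zeta)P$,
condition (c) holds.
\end{proof}

\section{Locating a projective stage}\label{sect:5}

In this section $A\subset H$ is a projective stage, with generator $y$ and type
$d\ge2$. Let $u\in V^*$ be the functional with kernel $V_A$ and $u(y)=1$. Linear factors
of the volume polynomial are used in \cite[Section 4]{FGIL} to recognize the base of a
$\C P^1$-bundle. The point here is that $u$ is a multiple factor.

\begin{lemm}\label{lemm:vol}
For every flag stage, $u$ vanishes on $Y_j$ and on $\xi_j(Y_j)$. For every projective
stage with $j\ne k$, it vanishes on all $x_{j,i}$.
\end{lemm}

\begin{proof}
Lemma~\ref{lemm:quad} for $A\subset H$ gives $I\subset S^2(V_A)$. For a flag stage we
thus have $\partial_uq_j=\partial_u\xi_j(q_j)\in Y_j\cap V_{j-1}=0$, and the first
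assertion follows from \eqref{eq:pos}.

The second assertion is clear for $j<k$. To prove it for $j>k$, divide all algebras by
the ideals generated by $H_0^+$. This keeps their presentations and does not affect $u$,
so we may assume $H_0=\Q$. Then the top part of $H_j$, of degree $2N_j$ say, is
one-dimensional, and $\vol_j(v)=v^{N_j}$ is a nonzero polynomial on $V_j$. Since $A$
vanishes above degree $2(N_m-d)$, the polynomial $\vol_m$ is divisible by $u^d$, and
hence by $u^2$.

For $v\in V_{j-1}$ and $\mu\in Y_j$, the part of $\vol_j(v+\mu)$ of lowest degree in $\mu$
is $\vol_{j-1}(v)$ times a nonzero polynomial in $\mu$. If $j>k$, then the part of
$u(v+\mu)^2$ of lowest degree in $\mu$ is $u(v)^2$. By descending induction, $\vol_j$ is
divisible by $(u|_{V_j})^2$ for all $j\ge k$.

Now let the $j$-th stage be projective, $j>k$, and write $a_i=a_{j,i}$, $x_i=x_{j,i}$.
When $y_j^{d_j+n}$ is expanded in the basis $1,y_j,\dots,y_j^{d_j}$ over $H_{j-1}$, the
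coefficient of $y_j^{d_j}$ is the complete symmetric polynomial $h_n(a_0,\dots,a_{d_j})$.
On the standard simplex $\Delta=\{s_i\ge0,\ \sum s_i=1\}$, with volume $1/d_j!$, we have
$\int_\Delta(\sum s_ia_i)^n\,ds=n!\,h_n/(n+d_j)!$. So the binomial theorem gives, up to a
nonzero constant factor,
\begin{equation}\label{eq:int}
\vol_j(v+y_j)=\int_\Delta\vol_{j-1}\Big(v+\sum_is_ia_i\Big)\,ds\qquad(v\in V_{j-1}).
\end{equation}
Write $\vol_{j-1}=u^nG$ on $V_{j-1}$, where $n\ge2$ and $u$ does not divide $G$. Choose
$v_0,v_1\in V_{j-1}$ with $u(v_0)=0$, $G(v_0)\ne0$ and $u(v_1)=1$, and substitute
$v=Rv_0+(t-u(y_j))v_1$ in \eqref{eq:int}. The left side becomes a polynomial in $R$ and
$t$ which is divisible by $t^2$. On the right side, the coefficient of $R^{\deg G}$ is
\[
G(v_0)\int_\Delta\Big(t-\sum_is_iu(x_i)\Big)^n\,ds.
\]
Hence the $n$-th and the $(n-1)$-st powers of $\sum_is_iu(x_i)$ both have integral zero.
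One of these exponents is even and positive, so $u(x_i)=0$ for all $i$.
\end{proof}

\begin{prop}\label{prop:proj}
If $A\subset H$ is a projective stage, then $k$ matches $A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:vol}, the $k$-th stage is projective, and all generators and
coefficients of the other stages lie in $A$. This gives (b). It also shows that
$v\mapsto u(v)t$ defines a surjection $H\to\Q[t]/(t^{d_k+1})$ which vanishes on $H_0^+$.
This surjection factors through $H/(A^+)=\Q[y]/(y^{d+1})$, so $d_k\le d$. On the other
hand $y_k\in V\setminus V_A$ satisfies a monic equation of degree $d_k+1$ over $A$, so
$d_k\ge d$.

Since $u$ vanishes on $\Lambda_0$ and on $\Gamma_j$ for $j\ne k$, we have
$\Z=u(\Lambda)=\Z\,u(y_k)$. Lemma~\ref{lemm:proj} for $A\subset H$ now gives $y_k=\pm y$
and $p_k=p$, which proves (a). Finally,
\[
H=A[y_k]/(x_{k,0}\cdots x_{k,d}),\qquad\Lambda=(\Lambda\cap A)\oplus\Z x_{k,0},
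\]
so the homomorphism of $A$-algebras with $\rho(x_{k,0})=0$ satisfies (c).
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:stage}}\label{sect:6}

It remains to remove the matching stage.

\begin{lemm}\label{lemm:cancel}
Suppose that $\ell$ matches $A$. Then $(A,\Lambda\cap A)$ has a tower structure over $H_0$
whose stages have the same types and Pontrjagin classes as the stages $j\ne\ell$ of
$(H_j)$.
\end{lemm}

\begin{proof}
Put $A_j=\rho(H_j)$. Then $A_0=H_0$ and $A_m=A$, and $A_\ell=A_{\ell-1}$ by (c). For
$j\ne\ell$ there is a surjection
\begin{equation}\label{eq:surj}
A_{j-1}\otimes_{H_{j-1}}H_j\to A_j,
\end{equation}
so $\dim A_j\le n_j\dim A_{j-1}$. By (a),
\[
\dim A=\frac{\dim H}{n_\ell}=\dim H_0\prod_{j\ne\ell}n_j.
\]
Hence every map \eqref{eq:surj} is an isomorphism. Thus, for $j\ne\ell$, the map $\rho$ is
injective on $Y_j$, and $A_j$ has the presentation (F) or (P) over $A_{j-1}$, with data
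the images under $\rho$ of those of the $j$-th stage.

We check the condition on lattices. We have $\Lambda\cap A_m=\rho(\Lambda_m)$. For
$j\ne\ell$ we have $\rho(\Lambda_j)=\rho(\Lambda_{j-1})+\rho(\Gamma_j)$ and
$\rho(\Gamma_j)\cap A_{j-1}=0$. Together with (c), descending induction gives
$\Lambda\cap A_j=\rho(\Lambda_j)$ for all $j$. So
$\Lambda\cap A_j=(\Lambda\cap A_{j-1})\oplus\rho(\Gamma_j)$ for $j\ne\ell$, as required.
The Pontrjagin classes of the new stages are $\rho(p_j)$, and $\rho(p_j)=p_j$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:stage}]
Identify the two algebras by $\psi$. By Lemma~\ref{lemm:geom} we obtain tower structures
$(H_j)_{j\le m}$ and $(H'_j)_{j\le m'}$ on one pair $(H,\Lambda)$ over the same $H_0$. We
show by induction on $m'$ that any two such structures have the same list of pairs
(type, Pontrjagin class), up to order. If $m'=0$, then $H=H_0$ and $m=0$. Otherwise put
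$A=H'_{m'-1}$. By Proposition~\ref{prop:flag} or \ref{prop:proj}, some index $\ell$ matches
$A$. We pair $\ell$ with $m'$, and apply the induction hypothesis to $(H'_j)_{j<m'}$ and
the tower structure on $A$ given by Lemma~\ref{lemm:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The tangent bundle of $M$ is the sum of the $\tau_j$, and similarly for $M'$. So
Theorem~\ref{theo:stage} gives $\psi(p(M))=p(M')$ in rational cohomology. Both manifolds
have cell decompositions with only even-dimensional cells. Their integral cohomology is
therefore torsion free, and the equality holds over $\Z$.
\end{proof}

\section{Concluding remarks}\label{sect:7}

The proof uses sections of both towers, and this cannot be avoided. The following
example shows that Theorem~\ref{theo:main} fails if a single stage of one tower is the
projectivization of a bundle which does not split, even when the other tower is a Bott
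tower.

Let $a,b$ be the standard generators of $H^2(\C P^1\times\C P^1;\Z)$ and let $L$ be the
line bundle with $c_1(L)=a+b$. Let $\gamma$ be the tautological bundle over
$P(L\oplus L^{-1})$, and let $M$ be the Bott manifold $P(\gamma^{-1}\oplus\gamma^2)$. With
$x=c_1(\gamma)$,
\begin{align*}
H^*(M;\Z)&=\Z[a,b,x,w]/(a^2,\ b^2,\ x^2-2ab,\ w^2-xw-4ab),\\
p_1(M)&=4x^2+9x^2=26ab.
\end{align*}
Next let $x'$ be the tautological class of $N=P(L^3\oplus L^{-3})$, and write $L_v$ for the
line bundle over $N$ with first Chern class $v$. The virtual bundle
$L_{x'}+L_{2a}+L_{2b}-L_{2a+2b}$ has total Chern class $1+x'+4ab+4abx'$. Since $c_3$ takes
every even value on $\widetilde K(S^6)$, we can remove the last term by adding a class
pulled back along a degree one map $N\to S^6$. The resulting stable class is represented
by a rank three bundle with vanishing Euler class, hence by a rank two bundle $E$ with
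$c(E)=1+x'+4ab$. For $M'=P(E)$ we obtain
\begin{align*}
H^*(M';\Z)&=\Z[a,b,x',w']/(a^2,\ b^2,\ x'^2-18ab,\ w'^2-x'w'+4ab),\\
p_1(M')&=4x'^2+(x'^2-16ab)=74ab.
\end{align*}
The substitution $x'=2w-x$, $w'=w$ identifies the two rings. But $ab$ is primitive in
both, so no ring isomorphism preserves $p_1$. The dimension is as small as possible,
because iterated projective bundles of real dimension at most six are classified up to
diffeomorphism by their cohomology rings \cite{KS}.

Two limits of our results should be stated. First, we do not claim that $\psi$ is
induced by a diffeomorphism: the maps $\xi$ and $\zeta$ of Section~\ref{sect:4} define
bundles with the same rational characteristic classes, but we have not compared the
bundles themselves. Second, the towers of \cite{KKLS} allow arbitrary partial flag
manifolds as fibers, and we have not proved Theorem~\ref{theo:main} in that generality.
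For Grassmannian fibers, for instance, the rational cohomology has generators of degree
greater than two, which our arguments do not control.

\end{document}
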